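\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Statistical Discrimination with Search: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main result of \citet{gn}: two
identical groups that search in one labor market can be treated unequally in
equilibrium, for a robust set of group sizes. The steady state condition is
linear in the share of high tech firms, and this allows us to replace implicit
differentiation by a comparison of signs. The proof takes no derivatives, and
the original restriction on the separation rate drops out. Under such a
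restriction, we also show that discrimination is an equilibrium for all group
sizes.
\end{abstract}

\section{Introduction}

Discrimination is \textit{self-fulfilling} when the way a group is treated
induces the behavior that justifies the treatment. In the model of \citet{gn},
the behavior in question is the choice of which jobs to take. If qualified
women settle for low tech jobs, few of them remain among the unemployed. High
tech firms then screen female applicants harshly, which makes settling optimal.
Qualified men can meanwhile be in the opposite position.

The main result of that paper, Proposition~6, begins with a symmetric
equilibrium in which workers randomize over low tech offers. It says that every
nearby share $p$ of high tech firms supports a discriminatory equilibrium for a
suitable population share of men. It adds that, when the separation rate is
small, this population share is strictly increasing in $p$, so that
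discrimination does not depend on a knife-edge choice of group sizes.

The difficulty lies in the last claim. Gu and Norman differentiate the two
steady state conditions implicitly, which requires smooth hiring probabilities
and the signs of four partial derivatives. They report one of the signs as
ambiguous, and restrict the separation rate to determine it.\footnote{Their
statement asks for a small separation rate and their proof for a large one. We
need neither.}

One observation makes all of this unnecessary. When every offer is accepted,
qualified workers find jobs at least as fast as unqualified workers and keep
them at least as long, so the unemployed are \textit{negatively selected}. As a
function of $p$, the steady state condition for women is therefore a straight
line with a nonnegative intercept. Such a line cannot cross zero from below at
a positive $p$, which is the missing sign. The rest of the argument needs only
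the intermediate value theorem. Linearity also yields an open interval of
population shares. Monotonicity alone would not, since the steady states that
one selects might jump as $p$ varies.

The model is Gu and Norman's, and so is the basic construction: start from a
mixed equilibrium, assign opposite pure strategies to the groups, take the
smallest steady states, and choose group sizes to balance entry. Comparing
extreme solutions instead of differentiating is the method of \citet{mr}, and we
treat workers by the reservation wage argument of \citet{mccall}. We use no
lemma from \citet{gn}, and we know of no other proof of their proposition.
Self-fulfilling discrimination goes back to \citet{arrow} and \citet{cl}.
Interactions between groups are central in \citet{mss}, \citet{mn}, and
\citet{ckz}, and \citet{onuchic} surveys recent work.

\section{The Model}

Time is discrete, and agents are risk neutral with discount factor
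$\beta\in(0,1)$. Workers belong to observable groups $j\in\{f,m\}$ with
population shares $\lambda^f+\lambda^m=1$. A fraction $\psi\in(0,1)$ of each
group is \textit{qualified}. In every period, an unemployed worker meets a
\textit{high tech} firm with probability $p$ and a \textit{low tech} firm
otherwise. The flow payoffs from unemployment and from the two kinds of job are
$b<w_l<w_h$, with $w_h>0$. Unqualified workers take any offer. Qualified workers
of group $j$ take low tech offers with probability $\alpha^j$.

Everyone produces $y_l>w_l$ in a low tech job. In a high tech job, output is
$y_h>w_h$ if the worker is qualified and zero if not. Jobs end with probability
$\phi\in(0,1)$ per period, and an unqualified high tech worker who escapes this
shock is detected and dismissed with probability $r\in[0,1]$. Let
$\delta=\beta(1-\phi)$. Free entry makes vacancies worthless, so a qualified high
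tech hire, an unqualified high tech hire, and a low tech hire are worth
\[
W_q=\frac{y_h-w_h}{1-\delta}>0,\qquad
W_u=\frac{-w_h}{1-\delta(1-r)}<0,\qquad
W_l=\frac{y_l-w_l}{1-\delta}>0 .
\]

A high tech firm sees the applicant's group and a signal $\theta\in(0,1)$. The
signal has positive density $f_q$ for qualified and $f_u$ for unqualified
workers, and $f_q/f_u$ is continuous and strictly
increasing.\footnote{Continuity of the ratio is implicit in \citet[Lemma~1]{gn},
where every interior threshold solves the firm's indifference equation.} The
firm's prior is $\pi^j$, the fraction of the unemployed in group $j$ who are
qualified.

\section{Equilibrium Conditions}

\subsection{Firms' Problem}

With prior $\pi$, a high tech firm hires on the set of signals
\[
S(\pi)=\{\theta: h(\theta,\pi)\ge0\},\qquad\text{where }
h(\theta,\pi)=\pi f_q(\theta)W_q+(1-\pi)f_u(\theta)W_u .
\]
Writing $x^+=\max\{x,0\}$, the two hiring probabilities and the expected profit
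from a meeting are
\[
A_q(\pi)=\int_{S(\pi)}f_q,\qquad A_u(\pi)=\int_{S(\pi)}f_u,\qquad
H(\pi)=\int_0^1h(\theta,\pi)^+\,d\theta .
\]

\begin{lemma}\label{firms}
The functions $A_q$, $A_u$, and $H$ are continuous and nondecreasing, and
$A_u\le A_q$. Moreover, $H$ is strictly increasing where $H>0$, and $A_q$ is
strictly increasing where $0<A_q<1$.
\end{lemma}

All proofs are in the appendix.

\subsection{Equilibrium Entry}

A low tech firm expects $(1-\pi+\alpha\pi)W_l$ from a meeting. Define
\[
L(\pi)=W_l-H(\pi),\qquad M(\pi)=H(\pi)-(1-\pi)W_l .
\]
Thus $L$ is the advantage of the low tech sector when its offers are accepted,
and $M$ is the advantage of the high tech sector when qualified workers reject
them. By Lemma~\ref{firms}, $L$ is nonincreasing, $M$ is strictly increasing,
and each has at most one zero. We denote the zero of $M$ by $\underline\pi$ and
that of $L$ by $\overline\pi$. Weighting groups by population shares, as Gu and
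Norman do, entrants are indifferent between the sectors when
\begin{equation}\label{entry}
\sum_{j=f,m}\lambda^j\left[(1-\alpha^j)M(\pi^j)-\alpha^jL(\pi^j)\right]=0 .
\end{equation}
The mass of entrants adjusts to bring profits to zero and plays no further role.

\subsection{Workers' Optimization}

A qualified worker waits if a high tech offer is likely enough. The critical
probability is
\[
Q^*=\frac{(1-\delta)(w_l-b)}{\delta(w_h-w_l)}>0 .
\]

\begin{lemma}\label{workers}
Qualified workers accept high tech offers. In group $j$, accepting a low tech
offer is optimal if and only if $pA_q(\pi^j)\le Q^*$, and rejecting it is
optimal if and only if $pA_q(\pi^j)\ge Q^*$.
\end{lemma}

\subsection{Steady State Conditions}

Let $\kappa=\phi/(\phi+(1-\phi)r)\in(0,1]$. When flows into and out of each kind
of job balance, the unemployment rates of a group's qualified and unqualified
workers are $\phi/[\phi+pA_q+(1-p)\alpha]$ and $\phi/[\phi+\kappa pA_u+1-p]$.
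The prior $\pi$ is correct if the ratio of these rates is
$z(\pi)=\frac{1-\psi}{\psi}\frac{\pi}{1-\pi}$, that is, if
\begin{equation}\label{G}
G(\pi,\alpha,p)=\phi+\kappa pA_u(\pi)+1-p
-z(\pi)\left[\phi+pA_q(\pi)+(1-p)\alpha\right]
\end{equation}
is zero. This is the function $G$ of \citet{gn} multiplied by $\phi$. It is
continuous for $\pi<1$, is positive at $\pi=0$, and tends to $-\infty$ as
$\pi\to1$. It is strictly decreasing in $\alpha$ when $\pi>0$ and $p<1$. The
next lemma contains the observation from the introduction.

\begin{lemma}\label{sign}
Let $0<\pi<1$. Then $G(\pi,0,\cdot)$ is affine with a strictly negative slope.
If $G(\pi,1,p)=0$ for some $p\in(0,1]$, then $G(\pi,1,p')\le0$ for all $p'\ge p$.
\end{lemma}

We only need equilibria in which both sectors are active.

\begin{definition}
Given $(\lambda^f,\lambda^m)$, an equilibrium is a list
$(\pi^f,\pi^m,\alpha^f,\alpha^m,p)$ with $0<p<1$ such that \eqref{entry} holds
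and, for each group, $\alpha^j$ is optimal and $G(\pi^j,\alpha^j,p)=0$.
\end{definition}

\section{Equilibria with Discrimination}

A \textit{fully mixed symmetric} equilibrium is one in which both groups have
the same $\pi$ and the same $\alpha\in(0,1)$. By \eqref{entry} and
Lemma~\ref{workers}, firms and workers are then indifferent if and only if
\[
\alpha=\hat\alpha(\pi)\equiv\frac{M(\pi)}{L(\pi)+M(\pi)},\qquad
p=\hat p(\pi)\equiv\frac{Q^*}{A_q(\pi)} .
\]
Since $L(\pi)+M(\pi)=\pi W_l$, we have $0<\hat\alpha(\pi)<1$ exactly when
$\underline\pi<\pi<\overline\pi$. Gu and Norman's hypothesis is that there is a
prior $\Pi^*$ with
\begin{equation}\label{cond}
\underline\pi<\Pi^*<\overline\pi<1,\qquad A_q(\Pi^*)=Q^*,\qquad
G\big(\Pi^*,\hat\alpha(\Pi^*),1\big)<0<
G\big(\overline\pi,1,\hat p(\overline\pi)\big).
\end{equation}

\begin{proposition}\label{main}
Under \eqref{cond}, a fully mixed symmetric equilibrium exists. For every such
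equilibrium $(\pi^*,\alpha^*,p^*)$, there is an interval
$(\underline p,\overline p)$ containing $p^*$ with the following properties.
\begin{enumerate}
\item For each $p\in(\underline p,\overline p)$ there are priors
$\pi^f(p)<\pi^*<\pi^m(p)$ and a share $\lambda^m(p)\in(0,1)$ such that
$(\pi^f(p),\pi^m(p),1,0,p)$ is an equilibrium for the population shares
$(1-\lambda^m(p),\lambda^m(p))$.
\item The share $\lambda^m(p)$ is strictly increasing in $p$.
\item There is a nonempty open interval of shares $\lambda^m$, each of which
admits an equilibrium with $\pi^f<\pi^*<\pi^m$, $\alpha^f=1$, $\alpha^m=0$, and
$p\in(\underline p,\overline p)$.
\end{enumerate}
\end{proposition}

This is Proposition~6 of \citet{gn}, with part~3 supplying what they call a
generic, or robust, set of population shares. They state parts~2 and~3 for small
$\phi$, whereas here \eqref{cond} suffices.

To see why the result holds, note that when women accept and men reject, the
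entry condition becomes
\begin{equation}\label{ratio}
\frac{\lambda^m}{\lambda^f}=\frac{L(\pi^f)}{M(\pi^m)} .
\end{equation}
By Lemma~\ref{sign}, additional high tech firms drain qualified workers from
both pools of unemployed. The numerator weakly rises and the denominator falls,
so it takes more men to keep the high tech sector competitive.

\section{Discussion: Arbitrary Group Sizes}

One might read ``generic'' more strongly, as referring to almost all population
shares. With a small separation rate even this is true, provided that one group
is allowed to randomize. The relevant condition is
\begin{equation}\label{small}
\kappa\psi W_q+(1-\psi)W_u\le0 .
\end{equation}
If $r>0$, it holds for all small $\phi$, because $\kappa\to0$ while
$W_q\le(y_h-w_h)/(1-\beta)$ and $W_u\le-w_h$. The following result is an
extension, and is not used in proving Proposition~\ref{main}.

\begin{proposition}\label{all}
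Under \eqref{cond} and \eqref{small}, every $\lambda^m\in(0,1)$ admits an
equilibrium with $\pi^f<\pi^m$ and $\alpha^f>\alpha^m$.
\end{proposition}

Condition \eqref{small} makes the steady state of each group unique. One can then
pass continuously from a market where everyone accepts low tech jobs to one
where all qualified workers reject them, letting men switch first. Entrants
prefer the low tech sector at the start and the high tech sector at the end, so
they are indifferent somewhere along the way.

The two conditions are compatible. Take Gu and Norman's specification
$f_q=2\theta$, $f_u=2(1-\theta)$, $W_q=-W_u=1$, for which $A_q=\pi(2-\pi)$ and
$A_u=H=\pi^2$. Set $W_l=0.25$, $Q^*=0.64$, $\psi=0.9$, $r=1$, and $\phi=0.02$.
Then $\underline\pi\approx0.39$, $\Pi^*=0.4$, and $\overline\pi=0.5$. The two
values of $G$ in \eqref{cond} are about $-0.026$ and $0.081$, and the left side
of \eqref{small} is $-0.082$.

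\section{Conclusion}

Robust discrimination in this model follows from two features of the steady
state: it is linear in the share of high tech firms, and a group that accepts
all offers has a negatively selected pool of unemployed. Neither depends on
smoothness or on how often jobs end. A low separation rate has a different use,
which is to make steady states unique and thereby extend the result to groups of
any size.

\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma~\ref{firms}}

\begin{proof}
The function $h$ is continuous and strictly increasing in $\pi$. Since $f_q/f_u$
is strictly increasing, $S(\pi)$ is an upper interval and $h(\cdot,\pi)$ has at
most one zero. Hence $A_q$, $A_u$, and $H$ are nondecreasing, $H$ strictly so
where it is positive, and all three are continuous by dominated convergence.
The difference $f_q-f_u$ integrates to zero and changes sign once, from negative
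to positive, so $A_u\le A_q$. Finally, if $0<A_q(\pi)<1$, then $A_q(\pi)$
determines the lower endpoint $s\in(0,1)$ of $S(\pi)$. Continuity of $f_q/f_u$
gives $h(s,\pi)=0$, which determines $\pi$. So $A_q$ is one-to-one in this range.
\end{proof}

\subsection{Proof of Lemma~\ref{workers}}

\begin{proof}
Let $Q=pA_q(\pi^j)$, and let $V$ be the value of a qualified unemployed worker
just before a meeting. A job paying $w$ is worth $(w+\phi\beta V)/(1-\delta)$.
This exceeds the value $b+\beta V$ of waiting by $(w-R)/(1-\delta)$, where
$R=b+\delta[(1-\beta)V-b]$ is the reservation wage. The Bellman equation is thus
\[
V=b+\beta V+\frac{Q(w_h-R)^++(1-p)(w_l-R)^+}{1-\delta},
\]
or equivalently
\[
\tfrac{1-\delta}{\delta}(R-b)-Q(w_h-R)^+-(1-p)(w_l-R)^+=0 .
\]
The left side is strictly increasing in $R$, is positive at $w_h$, and equals
$(Q^*-Q)(w_h-w_l)$ at $w_l$. Hence $R<w_h$, and $w_l-R$ has the sign of $Q^*-Q$.
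\end{proof}

\subsection{Proof of Lemma~\ref{sign}}

\begin{proof}
The slope of $G(\pi,0,\cdot)$ is $-(1-\kappa A_u)-zA_q$. It is negative if
$A_q>0$, and equals $-1$ otherwise because $A_u\le A_q$. Next,
\[
G(\pi,1,p)=(1+\phi-p)(1-z)-p\,(zA_q-\kappa A_u)
\]
is negative if $z>1$. So $G(\pi,1,p)=0$ forces $z\le1$, and hence
$G(\pi,1,0)\ge0$. An affine function that is nonnegative at $0$ and zero at
$p>0$ is nonpositive beyond $p$.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}

\begin{proof}
\textbf{The symmetric equilibrium.} Fully mixed symmetric equilibria correspond
to the zeros of $G(\pi,\hat\alpha(\pi),\hat p(\pi))$ in $(\Pi^*,\overline\pi)$
at which $\hat p<1$. By \eqref{cond} and continuity, there is a zero in this
interval. Let $\pi^*$ be any such zero, and put $\alpha^*=\hat\alpha(\pi^*)$ and
$p^*=\hat p(\pi^*)$.

If $A_q(\pi^*)=1$, then $A_q=A_u=1$ at both $\pi^*$ and $\overline\pi$, and
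\eqref{G} gives
$G(\overline\pi,1,\hat p(\overline\pi))<G(\pi^*,\alpha^*,p^*)=0$, contrary to
\eqref{cond}. Hence $0<A_q(\pi^*)<1$, and $\hat p$ is strictly decreasing near
$\pi^*$ by Lemma~\ref{firms}. In particular $p^*<\hat p(\Pi^*)=1$, as required.

\medskip\noindent
\textbf{Part 1.} As $G$ is strictly decreasing in $\alpha$, we have
$G(\pi^*,1,p^*)<0<G(\pi^*,0,p^*)$. Choose $\pi_-<\pi^*<\pi_+$, and put
$\underline p=\hat p(\pi_+)$ and $\overline p=\hat p(\pi_-)$. If $\pi_-$ and
$\pi_+$ are close enough to $\pi^*$, then $0<\underline p<p^*<\overline p<1$ and
\[
G(\pi_-,1,p)<0<G(\pi_+,0,p)\qquad\text{for all }p\in(\underline p,\overline p).
\]
Since $G$ is positive at $\pi=0$ and negative near $\pi=1$, we may define
\begin{align*}
\pi^f(p)&=\text{the smallest zero of }G(\cdot,1,p)\text{ in }[0,\pi_-],\\
\pi^m(p)&=\text{the smallest zero of }G(\cdot,0,p)\text{ in }[\pi_+,1).
\end{align*}
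For all $x\le\pi_-$, $y\ge\pi_+$, and $p\in(\underline p,\overline p)$,
\begin{equation}\label{box}
pA_q(x)<Q^*<pA_q(y),\qquad L(x)>0,\qquad M(y)>0,
\end{equation}
by the definitions of $\underline p$ and $\overline p$ and because
$x<\overline\pi$ and $y>\underline\pi$. At $x=\pi^f(p)$ and $y=\pi^m(p)$, it is
therefore optimal for women to accept and for men to reject, and \eqref{ratio}
defines a share $\lambda^m(p)\in(0,1)$ at which entrants are indifferent.

\medskip\noindent
\textbf{Part 2.} Let $\underline p<p<p'<\overline p$. By Lemma~\ref{sign},
\[
G(\pi^f(p),1,p')\le0\qquad\text{and}\qquad G(\pi^m(p),0,p')<0 .
\]
The functions $G(\cdot,1,p')$ and $G(\cdot,0,p')$ are positive at $0$ and
$\pi_+$, respectively, so their smallest zeros satisfy $\pi^f(p')\le\pi^f(p)$
and $\pi^m(p')<\pi^m(p)$. Since $L$ is nonincreasing and $M$ is strictly
increasing, the ratio \eqref{ratio} is strictly larger at $p'$ than at $p$.

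\medskip\noindent
\textbf{Part 3.} Write $x_0=\pi^f(p^*)$ and $y_0=\pi^m(p^*)$. By
Lemma~\ref{sign}, the linear equation $G(y,0,p)=0$ has a unique solution
$p=P(y)$, which is continuous in $y$. We have $P(y_0)=p^*$, and $P>p^*$ on
$[\pi_+,y_0)$ because $G(\cdot,0,p^*)>0$ there. Choose $y_1\in(\pi_+,y_0)$ such
that $p^*\le P<\overline p$ on $[y_1,y_0]$. Now fix any population shares whose
ratio lies in the nonempty open interval
\[
\frac{L(x_0)}{M(y_0)}<\frac{\lambda^m}{\lambda^f}<\frac{L(x_0)}{M(y_1)} .
\]
At $x=x_0$, the entry condition $\lambda^mM(y)=\lambda^fL(x)$ has a unique
solution $y$, which lies in $(y_1,y_0)$. As we lower $x$, this solution moves
continuously and weakly upward. Stop as soon as $y=y_0$ or $x=0$.

Consider $G(x,1,P(y))$ along this path. It is nonpositive at the start, by
Lemma~\ref{sign}. It is positive at the end, where either $x=0$, or $P(y)=p^*$
and $x$ is below the smallest zero $x_0$. So it vanishes at some $(x,y)$. With
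$p=P(y)$, both steady state conditions and the entry condition then hold, and
\eqref{box} gives worker optimality. Thus $(x,y,1,0,p)$ is an equilibrium.
\end{proof}

\subsection{Proof of Proposition~\ref{all}}

\begin{proof}
Rewrite \eqref{G} as
\[
G(\pi,\alpha,p)=1+\phi-p-z(\pi)\left[\phi+(1-p)\alpha\right]
-p\int_{S(\pi)}\big(z(\pi)f_q-\kappa f_u\big).
\]
On $S(\pi)$, the hiring rule and \eqref{small} give
$z(\pi)f_q\ge-\frac{(1-\psi)W_u}{\psi W_q}f_u\ge\kappa f_u$. The integrand is
thus nonnegative, and both it and $S(\pi)$ grow with $\pi$. Hence $G$ is strictly
decreasing in $\pi$. Its unique zero $\pi(\alpha,p)$ is therefore continuous,
and is strictly decreasing in $\alpha$ when $p<1$.

For $\mu\in[\Pi^*,\overline\pi]$, let $g_\alpha(\mu)=G(\mu,\alpha,\hat p(\mu))$.
The previous proof shows that $0<A_q(\Pi^*)\le A_q(\pi^*)<1$. By
Lemma~\ref{firms}, $\hat p<1$ on $(\Pi^*,\overline\pi]$, so $g_0>g_1$ there. By
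\eqref{cond}, $g_0(\Pi^*)=g_1(\Pi^*)<0<g_1(\overline\pi)$. Let $\mu_1$ be the
smallest zero of $g_1$, and let $\mu_0$ be the largest zero of $g_0$ below
$\mu_1$. Then $\Pi^*<\mu_0<\mu_1<\overline\pi$. The function
$\sigma=g_0/(g_0-g_1)$ is continuous on $[\mu_0,\mu_1]$, with $\sigma(\mu_0)=0$,
$\sigma(\mu_1)=1$, and $0<\sigma<1$ in between. Since $G$ is affine in $\alpha$,
for $\mu\in[\mu_0,\mu_1]$ and $p=\hat p(\mu)$ we have
\[
\pi(1,p)\le\pi(\sigma(\mu),p)=\mu\le\pi(0,p).
\]
By Lemma~\ref{workers}, each of the acceptance probabilities $1$, $\sigma(\mu)$,
and $0$ is then optimal in the steady state that it generates.

Keeping $p=\hat p(\mu)$ and $\pi^j=\pi(\alpha^j,p)$, follow the continuous path
\[
\begin{array}{lll}
\text{first} & (\alpha^f,\alpha^m)=(1,\sigma(\mu)), &
  \mu\text{ going from }\mu_1\text{ to }\mu_0,\\
\text{then} & (\alpha^f,\alpha^m)=(1,0), &
  \mu\text{ going from }\mu_0\text{ to }\mu_1,\\
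\text{finally} & (\alpha^f,\alpha^m)=(\sigma(\mu),0), &
  \mu\text{ going from }\mu_1\text{ to }\mu_0.
\end{array}
\]
Worker optimality and the steady state conditions hold throughout. The left side
of \eqref{entry} starts at $-L(\mu_1)<0$ and ends at $M(\mu_0)>0$, so it vanishes
at a point other than the two ends of the path. At every such point
$\alpha^f>\alpha^m$, and hence $\pi^f<\pi^m$.
\end{proof}

\end{document}
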